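\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fp}{\operatorname{f.p.}\!\int}
\renewcommand{\Re}{\operatorname{Re}}

\title[CMC-1 surfaces with prescribed conformal type]
{Constant Mean Curvature 1 Surfaces in Hyperbolic Space
with Genus Zero and Prescribed Conformal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
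\begin{abstract}
We construct Alexandrov embedded CMC-1 (constant mean curvature 1)
surfaces of genus zero in hyperbolic 3-space with $n\ge3$ catenoid cousin
ends, prescribing both the conformal type and the growth of each end.
No symmetry is assumed. The conformal type is arbitrary, and the growth
exponents need only satisfy the polygon inequalities, which are necessary,
and have sum less than $1$. The surfaces are irreducible, and they lie on a
deformation of a minimal surface which we follow until it diverges.

We also show that this deformation ends in embedded surfaces. Hence every
sphere with at least three punctures is conformally equivalent to a
properly embedded CMC-1 surface.
\end{abstract}
\maketitle

\section{Introduction}

Bryant's representation \cite{B} reduces the construction of complete CMC-1
surfaces in the hyperbolic space $H^3$ to making the monodromy of a linear
differential equation unitary. For genus zero and three ends the equation
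is hypergeometric, and the solutions are well understood
(cf.\ \cite{UY3}, \cite{BPS}, \cite{D}). With more ends, irreducible
examples have been obtained by imposing symmetry, or by perturbing minimal
surfaces \cite{RUY} and horosphere packings \cite{PP}, \cite{T}.
Rossman, Umehara and Yamada \cite[Section~6]{RUY} followed the deformations
of the Jorge-Meeks and Platonic minimal surfaces over explicit intervals,
and their numerical experiments suggested that the surfaces eventually
become embedded. Their argument needs a triangular fundamental domain, and
does not tell how long a deformation without symmetry can last.

Here we follow such deformations to the end, for all conformal types of
genus zero. Let $n\ge3$ and
$M=(\C\cup\{\infty\})\setminus\{p_1,\dots,p_n\}$. A complete conformal
CMC-1 immersion $f\colon M\to H^3$ of finite total curvature will be called
an \emph{$n$-noid} if its ends are regular and embedded and its Hopf
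differential has the expansions
\[
 Q=\Bigl(\frac{\theta_j(1-\theta_j)}{(z-p_j)^2}+\cdots\Bigr)dz^2,
 \qquad 0<\theta_j<\frac12 .
\]
Each end is then asymptotic to an end of an embedded catenoid cousin, and
we call $\theta_j$ its \emph{exponent}. Consider the inequalities
\begin{gather}
 \theta_k<\sum_{j\ne k}\theta_j\qquad(k=1,\dots,n),\label{eq:poly}\\
 \theta_1+\dots+\theta_n<1.\label{eq:sum}
\end{gather}
We prove the following (Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}).
\begin{itemize}
\item For every $M$ and all exponents satisfying \eqref{eq:poly} and
\eqref{eq:sum}, there is an Alexandrov embedded $n$-noid on $M$ with these
exponents. Conversely, every Alexandrov embedded $n$-noid is irreducible
and satisfies \eqref{eq:poly}.
\item When $M$ and the ratios of the exponents are fixed, these surfaces can
be chosen in a connected family which starts at a minimal surface in $\R^3$
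and diverges as $\sum\theta_j\to1$. For small exponents there are no other
Alexandrov embedded $n$-noids, and they can diverge nowhere else.
\item The diverging surfaces are properly embedded. Thus every $M$ is
conformally equivalent to a properly embedded CMC-1 surface.
\end{itemize}
We do not prove uniqueness for large exponents, and we show that
\eqref{eq:sum} is necessary only when $n=3$.

The inequalities \eqref{eq:poly} and \eqref{eq:sum} are those of Troyanov
\cite{Tr} and Luo-Tian \cite{LT} for a metric of curvature $1$ with cone
angles $2\pi(1-2\theta_j)$. Their theorem does not apply here, since the
spherical metric of an $n$-noid has $2n-4$ further cone points (counted with
multiplicity) at unknown positions. For surfaces of nonzero constant mean
curvature in $\R^3$, Kusner \cite{K} studied the map to conformal types and
necksizes, proved that it is proper, found its degree in genus zero to be
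zero, and asked for its image. For minimal surfaces with prescribed flux,
see \cite{KUY} and \cite{CR}.

The method is as follows. If $\varrho^2|dz|^2$ is the induced metric, the
integral $\int\varrho|s|^2$ diverges for a spinor $s$ with simple poles at
the ends, but its Hadamard finite part is a Hermitian form on $\C^n$.
In Section~\ref{sec:form} we show that, whenever this form is negative
semi-definite, it remains so under deformation and the surface has no branch
points. In Section~\ref{sec:alex} we show that Alexandrov embedded $n$-noids
have this property, using Witten's spinor argument in the form given by
Hijazi, Montiel and Rold\'an \cite{HMR}, \cite{HM}. The sign of the form
forces a divergent sequence to satisfy $\sum\theta_j\to1$
(Section~\ref{sec:div}). In Section~\ref{sec:long} a degree argument carries
the deformation from the minimal surface to that value.

\section{Preliminaries}\label{sec:pre}

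We use the model $H^3=\{aa^*\,;\,a\in SL(2,\C)\}$ and the upper half-space
coordinates $X=f_{12}/f_{22}$, $T=1/f_{22}$ of a point $f=(f_{ij})$.
We assume $p_j\in\C$. Near $p_j$ we write $\zeta=z-p_j$, and we often drop
the index $j$. Integrals over $M$ are taken with respect to Lebesgue measure
$d^2z$ unless another measure is indicated.

Let $\cS$ be the space of functions $s=\sum_j s_j/(z-p_j)$. We regard $s$ as
the spinor $s\sqrt{dz}$, which is holomorphic at $\infty$ and vanishes there
when $\sum s_j=0$. At $p_j$,
\[
 s=\frac{s_j}{\zeta}+s_j^\circ+O(\zeta),\qquad
 s_j^\circ=\sum_{k\ne j}\frac{s_k}{p_j-p_k}.
\]
For a column vector $v={}^t(v^1,v^2)$, put $v^\flat=(v^2,-v^1)$. Fix
$z_*\in M$. For $v\in\cS^2$ consider
\begin{equation}\label{eq:ode}
 F'=vv^\flat F,\qquad F(z_*)=\id .
\end{equation}
If the monodromy of $F$ lies in $SU(2)$, then $f=FF^*$ is a conformal CMC-1
map of $M$, branched at the zeros of $v$ (cf.\ \cite{B}, \cite{RUY},
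\cite{BPS}). Put $\psi=(\psi_1,\psi_2)=v^\flat F$ and $\varrho=|\psi|^2$.
The metric is $\varrho^2|dz|^2$, the hyperbolic and secondary Gauss maps are
$G=v^1/v^2$ and $g=-\psi_2/\psi_1$, and
\begin{equation}\label{eq:Q}
 Q=v^\flat v'\,dz^2=(\psi_2\psi_1'-\psi_1\psi_2')\,dz^2,\qquad
 S(g)-S(G)=2Q,
\end{equation}
where $S$ is the Schwarzian derivative. We also have
$F^{-1}F'={}^t(-\psi_2,\psi_1)\,\psi$. The vector $u=F\psi^*$ is
single-valued, and
\begin{equation}\label{eq:u}
 f_z=vu^*,\quad u_z=\varrho v,\quad
 f=\frac{vv^*+uu^*}{\varrho},\quad N=\frac{vv^*-uu^*}{\varrho},
\end{equation}
where $N$ is the unit normal for which $H=1$.

The leading coefficient of $Q$ at $p_j$ is $q_j=v_j^\flat v_j^\circ$. Let
$\cZ$ be the set of $v\in\cS^2$ with unitary monodromy and $0<q_j<1/4$ for
all $j$, and write $q_j=\theta_j(1-\theta_j)$ with $0<\theta_j<1/2$. For
$v\in\cZ$ the functions $v^1,v^2$ are linearly independent, and so are the
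vectors $v_j,v_j^\circ$. Up to an isometry, every $n$-noid comes from an
element of $\cZ$. Indeed, $dF\,F^{-1}$ is nilpotent, has no zeros on $M$,
and has double poles at regular embedded ends \cite{UY2}, so on the sphere
it can be written as $vv^\flat dz$. Two elements of $\cZ$ give maps differing
by an orientation-preserving isometry exactly when they lie in the same
$SU(2)$-orbit. We call such maps congruent.

\begin{lemma}\label{lem:end}
Let $v\in\cS^2$ and $q_j=\nu(1-\nu)\ne0$. The monodromy of \eqref{eq:ode} at
$p_j$ has eigenvalues $e^{\pm2\pi i\nu}$. If $0<q_j<1/4$, then for each of
the two roots $\nu$ the equation $y'=vv^\flat y$ has a solution
\[
 y=\zeta^{-\nu}\Bigl\{(1+O(\zeta))\,v_j
   -\frac{\nu}{1-\nu}\,\zeta\,(1+O(\zeta))\,v_j^\circ\Bigr\},
\]
where the error terms are holomorphic and depend continuously on $v$.
\end{lemma}
\begin{proof}
The substitution $y=\zeta^{-1}Y_1v_j+Y_2v_j^\circ$ gives
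\[
 \zeta Y'=\left\{\begin{pmatrix}1-q_j&q_j\\-q_j&q_j\end{pmatrix}
 +O(\zeta)\right\}Y .
\]
This matrix has eigenvalues $\nu$ and $1-\nu$, and the method of Frobenius
applies.
\end{proof}

Let $v\in\cZ$, and let $y_+$ and $y_-$ be the solutions with $\nu=1-\theta$
and $\nu=\theta$. For some unitary matrix $k=k_j$, the columns of $Fk$ are
multiples of $y_+$ and $y_-$. Hence there are holomorphic functions $A=A_j$
and $B=B_j$ near $\zeta=0$ with
\begin{equation}\label{eq:AB}
 \psi k=(\zeta^{\theta-1}A,\ \zeta^{-\theta}B),\qquad
 \varrho=|\zeta|^{2\theta-2}|A|^2+|\zeta|^{-2\theta}|B|^2 .
\end{equation}
By \eqref{eq:Q},
\begin{equation}\label{eq:prod}
 \mu\,|A(0)B(0)|=q_j,\qquad\text{where }\mu=1-2\theta .
\end{equation}

Now apply an isometry so that $v_j^1=0$. Then
$y_\pm=\zeta^{-\nu}U_\pm\,{}^t(x_\pm,1)$, where $U_\pm(0)\ne0$,
$x_\pm=b_\pm\zeta+O(\zeta^2)$ and $b_+/b_-=(1-\theta)^2/\theta^2>0$. Since
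$f=\lambda_+y_+y_+^*+\lambda_-y_-y_-^*$ with constants $\lambda_\pm>0$,
\begin{equation}\label{eq:XT}
\begin{gathered}
 X=\sigma x_++(1-\sigma)x_-,\qquad
 |X|^2+T^2=\sigma|x_+|^2+(1-\sigma)|x_-|^2,\\
 \frac{\sigma}{1-\sigma}=\frac{\lambda_+|U_+|^2}{\lambda_-|U_-|^2}\,
 |\zeta|^{-2\mu},\qquad
 T=\frac{\sigma\,|\zeta|^{1+\mu}}{\lambda_+|U_+|^2}.
\end{gathered}
\end{equation}
So the end is a graph $T=h(X)$ over a punctured disk, with
\begin{equation}\label{eq:graph}
 |\nabla^ih|=O(|X|^{1+\mu-i})\qquad(i=0,1,2)
\end{equation}
locally uniformly in $v\in\cZ$. In particular, $f$ is an $n$-noid when $v$
has no zeros on $M$.

\section{A Hermitian form}\label{sec:form}

We also need limits of the functions $\varrho$. By a \emph{weight} we mean
$\varrho=|\psi|^2$, where $\psi\not\equiv0$ is a multivalued holomorphic
$\C^2$-valued spinor on $M$ with unitary monodromy, of the form
\eqref{eq:AB} at each $p_j$ with $0<\theta_j\le1/2$. Here $A$ and $B$ are
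allowed to vanish.

Let $\gamma$ be integrable away from the ends and, near each $p_j$, of the
form $|\zeta|^{-2m}(|\zeta|^{2\theta}\gamma_1+|\zeta|^{-2\theta}\gamma_2)$
with $m$ an integer and $\gamma_1,\gamma_2$ smooth. The integral of $\gamma$
outside the disks $|\zeta|<r$ is a constant plus an asymptotic series in the
powers $r^{2i\pm2\theta_j}$, $i\in\mathbb Z$. None of these exponents is
zero. The constant is denoted by $\fp\gamma$. It is the usual integral when
$\gamma$ is integrable. If $\gamma$ has this form, is smooth on $M\cap\C$ and
is $O(|z|^{-2})$ at $\infty$, then Stokes' theorem gives
\begin{equation}\label{eq:stokes}
 \fp\gamma_z=0 .
\end{equation}

\begin{definition}
We put $\langle s,t\rangle=\fp\varrho\,s\bar t$. The weight $\varrho$ is
\emph{negative} if $\langle s,s\rangle\le0$ for all $s\in\cS$. We denote by
$\cN$ the set of $v\in\cZ$ whose weight is negative.
\end{definition}

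If $(\,\cdot\,)_m$ denotes the coefficient of $\zeta^m$, the contribution of
a small disk $|\zeta|<\delta$ to $\langle s,s\rangle$ is
\begin{equation}\label{eq:disk}
 \pi\sum_{m\ge-1}\left\{
 \frac{|(As)_m|^2\,\delta^{2(m+\theta)}}{m+\theta}
 +\frac{|(Bs)_m|^2\,\delta^{2(m+1-\theta)}}{m+1-\theta}\right\}.
\end{equation}
Let $\Lambda(\varrho)$ be the maximum of $(1+|z|^2)\varrho$ outside these
disks. Along a sequence of weights with $\Lambda=1$, the functions $A_j$ and
$B_j$ are bounded on $|\zeta|=2\delta$, and hence inside. So a subsequence of
the data $(\psi,k_j,A_j,B_j,\theta_j)$ converges, with $\psi\not\equiv0$ in
the limit. If the limiting exponents are positive, the limit is a weight and
the forms converge, by \eqref{eq:disk}. In the same way, the form depends
continuously on $v\in\cZ$.

\begin{lemma}\label{lem:null}
Let $\varrho$ be a negative weight and $z_0\in M$. The null vectors in $\cS$
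which vanish at $z_0$ form a space of dimension at most one. In particular,
the nullity is at most two.
\end{lemma}
\begin{pf*}{}\end{pf*}
\begin{proof}
Let $\kappa=1/(z-z_0)$, or $\kappa=z$ if $z_0=\infty$. If $t\in\cS$ vanishes
at $z_0$, then $\kappa t\in\cS$. Let $s$ be a null vector vanishing at $z_0$.
Then $\langle\bar\kappa s,t\rangle=\langle s,\kappa t\rangle=0$ for every $t$
vanishing at $z_0$. So the requirement
\begin{equation}\label{eq:orth}
 \langle\bar\kappa s,t\rangle=0\qquad\text{for all }t\in\cS
\end{equation}
is a single linear condition on $s$, and it suffices to show that it implies
$s=0$. Define $\tilde s\in\cS$ by $\tilde s_j=\overline{\kappa(p_j)}\,s_j$.
Then $\bar\kappa s-\tilde s$ is bounded near each $p_j$, where $\varrho$ is
integrable. By \eqref{eq:orth},
\[
 \int\varrho\,|\bar\kappa s-\tilde s|^2
 =\langle\kappa s,\kappa s\rangle+\langle\tilde s,\tilde s\rangle\le0 .
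\]
Hence $\bar\kappa s=\tilde s$. Since $\bar\kappa$ is not meromorphic, $s=0$.
\end{proof}

\begin{corollary}\label{cor:open}
The set $\cN$ is open and closed in $\cZ$, and no $v\in\cN$ has a zero on
$M$.
\end{corollary}
\begin{proof}
For any $v\in\cZ$ and $t\in\cS$, \eqref{eq:u} and \eqref{eq:stokes} give
$\langle v^i,t\rangle=\fp(u^i\bar t)_z=0$. If $v\in\cN$,
Lemma~\ref{lem:null} shows that $v^1$ and $v^2$ have no common zero and that
the form is negative definite modulo their span. The last property is open,
and $\cN$ is clearly closed.
\end{proof}

When $\psi$ has constant direction, our form is a restriction of the
Hermitian form of Deligne and Mostow \cite{DM}. The next lemma reflects
their computation of its signature.

\begin{lemma}\label{lem:flat}
Let $\varrho=|\phi|^2$ be a negative weight for which $\psi$ is the product
of a scalar $\phi$ and a constant unit vector. Then, up to a constant factor,
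\[
 \phi=\prod_j(z-p_j)^{-\epsilon_j},\qquad
 \epsilon_j\in\{\theta_j,1-\theta_j\},\qquad \sum_j\epsilon_j=1,
\]
and the null space is spanned by $\phi'/\phi$ and $(z\phi)'/\phi$.
\end{lemma}
\begin{proof}
By \eqref{eq:AB} and regularity at $\infty$, we have $\phi=\phi_0P$, where
$\phi_0=\prod(z-p_j)^{-\epsilon_j}$, the sum $\sum\epsilon_j=m+1$ is an
integer, and $P$ is a polynomial of degree at most $m$. Consider the equation
\[
 \phi s=(\phi_0R_1)'+\phi_0R_2
\]
for $s\in\cS$ and polynomials with $\deg R_1\le m+1$ and $\deg R_2\le m-1$.
Each of the three terms has the form $\phi_0R/\prod(z-p_j)$ with
$\deg R\le n+m-1$. There are $n+2m+2$ unknowns and $n+m$ equations, so the
solutions form a space of dimension at least $m+2$.

By \eqref{eq:stokes}, $(\phi_0R_1)'$ pairs to zero with every function of
this form. Since $\phi_0R_2$ is square integrable, we get
$\langle s,s\rangle=\int|\phi_0R_2|^2$. Thus $R_2=0$ and $s$ is null.
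Moreover $s$ determines $R_1$, because $\phi_0R_1$ cannot be a nonzero
constant. Lemma~\ref{lem:null} now gives $m=0$, and $R_1=1,z$ give the null
vectors.
\end{proof}

Recall that a surface is \emph{irreducible} if its monodromy group is not
abelian \cite{UY1}.

\begin{corollary}\label{cor:irred}
Every $v\in\cN$ is irreducible and satisfies \eqref{eq:poly}. If $n=3$, it
also satisfies \eqref{eq:sum}.
\end{corollary}
\begin{proof}
If the monodromy is abelian, we may assume it diagonal. Replacing $F$ by
$F\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>0$ gives, after
isometries, a curve in $\cZ$ through $v$. It lies in $\cN$ by
Corollary~\ref{cor:open}, and its weights are
$\lambda^2|\psi_1|^2+\lambda^{-2}|\psi_2|^2$. Hence $|\psi_1|^2$ and
$|\psi_2|^2$ are both negative. If $\epsilon_j$ are the numbers given by
Lemma~\ref{lem:flat} for $\psi_1$, those for $\psi_2$ are $1-\epsilon_j$.
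Both sums equal $1$, so $n=2$, a contradiction.

Suitable local monodromies satisfy $\rho_1\cdots\rho_n=\id$, and $\rho_j$ has
distance $2\pi\theta_j<\pi$ from $\id$ in the unit sphere $SU(2)$. Their
partial products are the vertices of a closed polygon with these side
lengths. By irreducibility the polygon does not lie on a great circle. So
each side is shorter than the sum of the others, and a triangle has
perimeter less than $2\pi$.
\end{proof}

\section{Alexandrov embeddedness}\label{sec:alex}

\begin{definition}[cf.\ \cite{CR}]
An $n$-noid $f$ is \emph{Alexandrov embedded} if $\C\cup\{\infty\}$ bounds a
compact $3$-manifold $\overline\Omega$ such that $f$ extends to a proper
local diffeomorphism of
$\Omega=\overline\Omega\setminus\{p_1,\dots,p_n\}$ into $H^3$, with $N$
pointing into $\Omega$. We denote the corresponding subset of $\cZ$ by $\cA$.
\end{definition}

We first cap off the ends. Let $v\in\cZ$ have no zeros, and write an end as a
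graph $T=h(X)$ as in Section~\ref{sec:pre}, with $h(0)=0$. Fix a smooth
cut-off function $0\le\beta\le1$, equal to $1$ for $|X|\le1$ and to $0$ for
$|X|\ge2$. Replace $h$ by
\[
 h_r(X)=(1-\beta(X/r))\,h(X)+\beta(X/r)\,r^{1+\mu/2}.
\]
By \eqref{eq:graph}, for small $r$ we have $h_r\ge h$, and both
$|\nabla h_r|$ and $h_r|\nabla^2h_r|$ are small near $X=0$. The hyperbolic
mean curvature is $H=TH_0+N_3$, where $H_0$ is the Euclidean mean curvature
and $N_3$ is the vertical component of the Euclidean unit normal. It follows
that $N$ points upward on the end, and that the new graph has $H\ge1/2$.

Doing this at every end gives a compact immersed sphere $f_r$ with
$H\ge1/2$. Near any given $v$, the construction works for all $r$ in a fixed
interval $(0,r_0)$ and is $C^2$-continuous in $(v,r)$. We say that $f_r$
\emph{bounds} if it extends to a local diffeomorphism of a compact
$3$-manifold $\Omega_r$ lying on the side of $N$.

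\begin{lemma}\label{lem:cap}
If $f$ is Alexandrov embedded, then $f_r$ bounds for all small $r$. If $f_r$
bounds for some $r$, then $f$ is Alexandrov embedded.
\end{lemma}
\begin{proof}
For the second assertion, attach the regions between the graphs of $h$ and
$h_r$ to $\Omega_r$. For the first, let
$\Delta=\{|X|\le2r,\ h\le T\le r\}\cap H^3$. For small $r$, this set lies
outside any given compact subset of $H^3$. Hence the component of
$f^{-1}(\Delta)$ which contains the end lies in a small neighborhood of $p_j$
in $\Omega$, and meets $\partial\Omega$ only in the graph. It is mapped
properly and locally homeomorphically onto the simply connected set $\Delta$,
so it is a copy of $\Delta$. We can therefore remove from $\Omega$ the region
between the two graphs.
\end{proof}

The next argument is a standard use of the maximum principle
(cf.\ \cite{CR}).

\begin{proposition}\label{prop:alex}
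The set $\cA$ is open and closed in the set of $v\in\cZ$ without zeros.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cap}, it is enough to show that the property of bounding is
locally constant in $(v,r)$. Suppose that $f_r$ bounds. Let $\tau$ be the
supremum of the widths of embedded normal collars of the boundary in
$\Omega_r$. If $\tau$ is less than the focal distance, then two sheets of the
parallel surface at distance $\tau$ touch from opposite sides, so the sum of
their mean curvatures is at most $0$ there. The principal curvatures of
parallel surfaces satisfy $\kappa'=\kappa^2-1$, so each sheet has
$H\ge1/2-\tau$. Thus $\tau$ is at least the smaller of $1/2$ and the focal
distance.

This bound is locally uniform in $(v,r)$. Of two sufficiently close members
of the family, each is a normal graph over the other, of height less than
this bound. So if one of them bounds, the other does too.
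\end{proof}

\begin{proposition}\label{prop:witten}
$\cA\subset\cN$.
\end{proposition}

\begin{proof}
\emph{Step I.}
Let $v\in\cA$ and $\Sigma=\partial\Omega_r$, and write $f$ also for the map
$\Omega_r\to H^3$. We identify spinor fields with maps
$\Phi\colon\Omega_r\to\C^2$, with the metric $(\Phi_1,\Phi_2)=\Phi_1^*f\Phi_2$
and the Clifford action $e\cdot\Phi=-f^{-1}e\,\Phi$. This action is
self-adjoint, its square is $|e|^2$, and the spin connection is
$\nabla_e=\partial_e-\frac12e\cdot{}$. Using orthonormal frames of $\Omega_r$
and of $\Sigma$, put
\[
 \mathsf D=\sum_{i=1}^3e_i\cdot\partial_{e_i},\qquad
 \mathsf B=N\cdot\sum_{i=1}^2e_i\cdot\partial_{e_i}.
\]
Let $E_\pm$ be the $\pm1$-eigenbundles of $N\cdot{}$ on $\Sigma$. We use three
standard facts (cf.\ \cite{HMR}, \cite{HM}).
\begin{enumerate}
\item[(a)] $\int_\Sigma(\Phi,\mathsf B\Phi)\,dA
=\int_{\Omega_r}(|d\Phi|^2-|\mathsf D\Phi|^2)\,dV$. This is Stokes' theorem
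for the form $\Phi^*df\wedge d\Phi$.
\item[(b)] $\mathsf B=\mathcal D-H+N\cdot{}$, where the Dirac operator
$\mathcal D$ of $\Sigma$ is self-adjoint and interchanges $E_+$ and $E_-$.
\item[(c)] For each smooth spinor $\varphi$ on $\Sigma$ there is a smooth
$\Phi$ with $\mathsf D\Phi=0$ and $\Phi-\varphi\in E_-$ on $\Sigma$.
\end{enumerate}
To see (c), note that this boundary problem is elliptic and invertible for
the Dirac operator $\mathsf D-3/2$ \cite[Section~6]{HM}, so it has index zero
for $\mathsf D$. A solution of the homogeneous problem vanishes, because
\[
 0=2\Re\int_{\Omega_r}(\mathsf D\Phi,\Phi)\,dV
 =3\int_{\Omega_r}|\Phi|^2dV+\int_\Sigma|\Phi|^2dA .
\]
Suppose now that $\mathsf B\varphi\in E_+$, and take $\Phi$ as in (c). Then
(a) and (b) give
\begin{equation}\label{eq:reilly}
 \int_\Sigma(\varphi,\mathsf B\varphi)\,dA
 =\int_\Sigma(\Phi,\mathsf B\Phi)\,dA
 +\int_\Sigma(H+1)|\Phi-\varphi|^2dA\ge0 .
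\end{equation}

\emph{Step II.}
Let $\varphi\colon M\to\C^2$ be smooth and constant near each $p_j$. For
small $r$ we extend it to $\Sigma$ by these constants, so that
$\mathsf B\varphi=0$ on the caps. Put $\eta=\varphi^*v$ and
$\chi=\varphi^*u$. By \eqref{eq:u}, on $M$ the bundle $E_-$ is given by
$\chi=0$, and
\[
 f\,\mathsf B\varphi\,dA=2\,(vu^*\varphi_{\bar z}-uv^*\varphi_z)\,d^2z
 =2\,\bigl\{v\,\overline{(\chi_z-\varrho\eta)}
   -u\,\overline{\eta_{\bar z}}\bigr\}\,d^2z .
\]
Thus $\mathsf B\varphi\in E_+$ when $\chi_z=\varrho\eta$. In that case
\eqref{eq:reilly} and \eqref{eq:stokes} give
\begin{equation}\label{eq:eta}
 \langle\eta,\eta\rangle=\fp\chi_z\bar\eta
 =-\int\chi\,\overline{\eta_{\bar z}}\ge0 .
\end{equation}

\emph{Step III.}
Let $s\in\cS$. Choose $\varphi_j\in\C^2$ with $\varphi_j^*v=s+O(\zeta)$ at
$p_j$. Let $\chi_0$ be smooth on $M$, equal to $\varphi_j^*u$ near $p_j$ and
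to $0$ near $\infty$. Then
\[
 \gamma=\varrho s-(\chi_0)_z=O(|\zeta|^{2\theta-1})
\]
lies in $L^p$ for some $p>2$. Its Cauchy transform $\omega$ satisfies
$\omega_z=\gamma$, is bounded, and defines a smooth spinor
$\omega\sqrt{d\bar z}$ on $M$. Put
$\beta_\varepsilon=\sum_j\beta((z-p_j)/\varepsilon)$ and
\[
 \chi=\chi_0+(1-\beta_\varepsilon)\,\omega,\qquad \eta=\chi_z/\varrho .
\]
These come from a map $\varphi$ equal to $\varphi_j$ near $p_j$, so
\eqref{eq:eta} holds. Also $\langle\eta,s\rangle=\fp(\chi\bar s)_z=0$, and
$s-\eta=(\beta_\varepsilon\omega)_z/\varrho$. Therefore
\[
 \langle s,s\rangle\le\langle s,s\rangle+\langle\eta,\eta\rangle
 =\int\frac{|(\beta_\varepsilon\omega)_z|^2}{\varrho}
 \le C\sum_j(\varepsilon^{2-2\theta_j}+\varepsilon^{2+2\theta_j}).
\]
Letting $\varepsilon\to0$ gives $\langle s,s\rangle\le0$.
\end{proof}

By Corollary~\ref{cor:open} and Propositions~\ref{prop:alex} and
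\ref{prop:witten}, \emph{$\cA$ is a union of connected components of $\cN$}.

\section{Divergent sequences}\label{sec:div}

\begin{proposition}\label{prop:div}
Consider a sequence in $\cN$ with no subsequence converging in $\cZ$.
Suppose that its exponents converge to numbers $\theta_j\in(0,1/2]$
satisfying \eqref{eq:poly}. Then $\sum\theta_j=1$, and all but finitely many
terms are properly embedded and belong to $\cA$.
\end{proposition}

\begin{proof}
We suppress the index of the sequence and pass to subsequences freely.

\emph{Step I.}
Suppose that $\Lambda=\Lambda(\varrho)$ is bounded. Then $F$ is locally
bounded, by the formula for $F^{-1}F'$, and so $v$ is bounded. Also $\mu$
stays away from $0$, by \eqref{eq:prod}. This gives a limit in $\cZ$. Hence
$\Lambda\to\infty$, and $\psi/\sqrt\Lambda$ converges to some $\psi_\infty$
with negative weight.

Suppose that $\psi_\infty$ does not have constant direction. Then, near a
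generic point, $Q\to\infty$ while $S(g)$ converges. But $S(G)$ depends only
on the plane spanned by $v^1$ and $v^2$ in $\cS$. The Grassmannian is
compact, so $S(G)$ also converges near a generic point. This contradicts
\eqref{eq:Q}.

Thus Lemma~\ref{lem:flat} applies. If $\epsilon_k=1-\theta_k$ for some $k$,
then $\theta_k=\sum_{j\ne k}\epsilon_j\ge\sum_{j\ne k}\theta_j$, contrary to
\eqref{eq:poly}. So $\sum\theta_j=1$, each $\theta_j$ is less than $1/2$, and
the limiting weight is a multiple of $|\phi|^2$, where
$\phi=\prod(z-p_j)^{-\theta_j}$.

\emph{Step II.}
The planes spanned by $v^1$ and $v^2$ are the null spaces of the forms. So
they converge to the plane spanned by the components of
\[
 \hat v=\phi^{-1}\,{}^t((z\phi)',\phi').
\]
Hence, after moving each surface by an isometry, suitable scalar multiples of
$v$ converge to $\hat v$. A direct computation gives
$q_j(\hat v)=-\theta_j(1-\theta_j)$. Since $q_j(v)\to\theta_j(1-\theta_j)$,
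we may assume that $v\to i\hat v$.

Write $f=YbY^*$, where $Y$ is the solution of \eqref{eq:ode} for the new $v$
and $b$ is a constant positive matrix. The functions $Y$ converge, and
$\varrho=v^\flat f(v^\flat)^*$, so $|b|\to\infty$. As $\det b=1$, we get
\[
 f/|b|\to yy^*\quad\text{smoothly on compact subsets of }M,
\]
where $y\ne0$ solves $y'=-\hat v\hat v^\flat y$.

A solution with $\hat v^\flat y\equiv0$ is constant and parallel to $\hat v$,
and so is zero. Hence $|\hat v^\flat y|$ is a nonzero multiple of $|\phi|$.
The solution $y_0=\phi\,{}^t(z,1)$ has $\hat v^\flat y_0=-\phi$, and it
follows that $y$ is a multiple of $y_0$. Thus, in the projective ball model,
$f$ converges in $C^1$ on compact subsets of $M$ to the identity map
$z\mapsto z$ of the ideal sphere. In particular, $f$ is eventually injective
on each compact set.

\emph{Step III.}
The ideal point $v_j^1/v_j^2$ of the $j$-th end tends to $p_j$. Translate it
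to $X=0$ and use \eqref{eq:XT}. By Lemma~\ref{lem:end}, $x_\pm$ and $U_\pm$
converge on a fixed disk, and the following estimates do not depend on
$\lambda_\pm$. Write $\zeta=e^{\tau_1+i\tau_2}$ and $\partial_i=\partial/\partial\tau_i$.
Then
\[
 \partial_1\sigma=-2\mu\,\sigma(1-\sigma)+O(|\zeta|),\qquad
 \partial_2\sigma=O(|\zeta|).
\]
Put $\Xi_1=\frac12\log(|X|^2+T^2)$ and $\Xi_2=\arg X$. Since $b_+/b_->0$, we
have, up to errors $O(|\zeta|)$,
\begin{gather*}
 \partial_2\Xi_1=\partial_1\Xi_2=0,\qquad\partial_2\Xi_2=1,\\
 \partial_1\Xi_1=1-\mu\,
 \frac{\sigma(1-\sigma)(|b_+|^2-|b_-|^2)}{\sigma|b_+|^2+(1-\sigma)|b_-|^2}
 \ge1-\mu .
\end{gather*}
So, for a fixed small $\delta$, the differential of $(\Xi_1,\Xi_2)$ has
positive definite symmetric part on the half-plane $\tau_1\le\log\delta$.
This map is therefore injective there. It commutes with translation by $2\pi$
in the second variable, so $f$ is injective on $0<|\zeta|\le\delta$.

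On the same disk, $|X|^2+T^2\le C^2|\zeta|^2$ for some fixed $C\ge1$. Thus the
smaller disk $|\zeta|<\delta/(2C)$ is mapped into the half-ball of radius
$\delta/2$ about the ideal point. By Step II and the same bound at the other
ends, eventually no point outside $|\zeta|\le\delta$ is mapped into this
half-ball. Since $f$ is eventually injective outside the smaller disks, it is
injective on $M$. It is proper by \eqref{eq:XT}.

Finally, the ideal points of the ends are distinct, so $f_r$ is an embedded
sphere for small $r$. It bounds on the side of $N$, because $H>0$.
Lemma~\ref{lem:cap} shows that $v\in\cA$.
\end{proof}

\section{Long time deformations}\label{sec:long}

\subsection{The initial minimal surface}
Fix positive numbers $a_1,\dots,a_n$ with $a_k<\sum_{j\ne k}a_j$ for all $k$,
and put
\[
 c_*=\frac1{\sum_ja_j},\qquad c_1=\frac1{2\max_ja_j}>c_* .
\]
We look for $v=\sqrt c\,w\in\cZ$ with exponents $\theta_j=ca_j$, where
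$0<c<c_1$. Each $SU(2)$-orbit of solutions meets
\[
 U=\{w\in\cS^2\,;\,w_1^1>0,\ w_1^2=0\}\cong\R^{4n-3}
\]
exactly once. Let $\rho_j$ be the monodromy of \eqref{eq:ode} around $p_j$.
Then
\[
 \rho_j=\id+2\pi ic\,R_j+O(c^2),\qquad
 R_j=w_j(w_j^\circ)^\flat+w_j^\circ w_j^\flat
\]
(cf.\ \cite[Section~4]{RUY}). Define a smooth map
$\Psi\colon U\times[0,c_1)\to\R^{4n-3}$ whose components are
\begin{gather*}
 \frac1c\,(\text{trace-free part of }\rho_j\rho_j^*)\qquad(1\le j\le n-1),\\
 \Re q_j(w)-a_j(1-ca_j)\qquad(1\le j\le n).
\end{gather*}
For $c>0$, a zero of $\Psi$ has unitary monodromy, so $q_j$ is real by
Lemma~\ref{lem:end}. Hence these zeros are exactly the required elements of
$\cZ$.

At $c=0$ the first components are $2\pi i(R_j-R_j^*)$, and $\sum R_j=0$. In a
frame where $w_j={}^t(r,0)$ and $w_j^\circ={}^t(x,y)$, we have
$R_j=r\left(\begin{smallmatrix}y&-2x\\0&-y\end{smallmatrix}\right)$. So, with
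$Jw=(w^\flat)^*$, the equation $\Psi(w,0)=0$ is equivalent to
\begin{equation}\label{eq:min}
 w_j^\circ=d_jJw_j,\qquad d_j|w_j|^2=a_j\qquad(j=1,\dots,n)
\end{equation}
with real $d_j$, and the two linearizations are equivalent as well. This is
the period problem for the minimal surface
\begin{equation}\label{eq:f0}
 f_0=\int\bigl\{ww^\flat dz+(ww^\flat dz)^*\bigr\}
\end{equation}
with catenoidal ends (cf.\ \cite{KUY}). To a solution we attach the form
\begin{equation}\label{eq:form0}
 \langle s,s\rangle_0=\sum_j\bigl(d_j^{-1}|s_j^\circ|^2-d_j|s_j|^2\bigr).
\end{equation}
By the lemma in the appendix, exactly one solution $w^0\in U$ makes this form
negative semi-definite. Its nullity is two, $w^0$ has no zeros on $M$, and
$\partial\Psi/\partial w$ is invertible at $(w^0,0)$. Thus the zeros of
$\Psi$ near $(w^0,0)$ form an arc $(w^c,c)$.

\begin{lemma}\label{lem:small}
For all sufficiently small $c>0$, the only zero $(w,c)$ of $\Psi$ with
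$\sqrt c\,w\in\cN$ is $(w^c,c)$, and this zero does have that property.
\end{lemma}
\begin{proof}
Consider a sequence of zeros with $c\to0$, and use the rescaled spinors
$\psi=w^\flat F$. Along any sequence of weights with $\theta_j=ca_j$ whose
data converge, \eqref{eq:disk} gives
\begin{equation}\label{eq:limit}
 \frac c\pi\langle s,s\rangle\to
 \sum_j\frac1{a_j}\bigl\{|(A_js)_0|^2-|B_j(0)s_j|^2\bigr\}.
\end{equation}

Suppose first that $w$ converges. Then $F\to\id$, and in the limit
$w^\flat k_j=(A_j/\zeta,B_j)$. By \eqref{eq:min}, we have $|A_j(0)|=|w_j|$,
$A_j'(0)=0$ and $|B_j(0)|=d_j|w_j|$. So the limit \eqref{eq:limit} is
$\langle s,s\rangle_0$. The components of $w$ are always null vectors, and the
form \eqref{eq:form0} of $w^0$ has nullity two. Hence $\sqrt c\,w^c\in\cN$ for
small $c$. Conversely, a convergent sequence with $\sqrt c\,w\in\cN$ has limit
$w^0$, and so eventually lies on the arc.

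It remains to show that $w$ is bounded when $\sqrt c\,w\in\cN$. If not, then
$\Lambda=\Lambda(|\psi|^2)\to\infty$ along a subsequence. The local
monodromies tend to $\id$, so we may assume that $\psi/\sqrt\Lambda$ converges
to a nonzero $\psi_\infty\in\cS^2$. Its data satisfy $A_j(0)B_j(0)=0$ by
\eqref{eq:prod}, and they make \eqref{eq:limit} nonpositive.

Let $p_k$ be a pole of $\psi_\infty$. Then $B_k(0)=0$. Taking $s=1/(z-p_k)$ in
\eqref{eq:limit} shows that $A_j(0)=0$ for all $j\ne k$. So, after scaling,
$\psi_\infty$ is a unit vector divided by $z-p_k$. Consequently
$|(A_ks)_0|=|s_k^\circ|$, and $|B_j(0)|\le|p_k-p_j|^{-1}$ for $j\ne k$. Now
take $s_j=a_j(p_k-p_j)$ for all $j$. We obtain
\[
 \frac1{a_k}\Bigl(\sum_{j\ne k}a_j\Bigr)^2\le\sum_{j\ne k}a_j,
\]
contrary to the choice of the $a_j$.
\end{proof}

\subsection{The deformation}
Let $\cN_a$ consist of $(w^0,0)$ and the zeros of $\Psi$ with $c>0$ and
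$\sqrt c\,w\in\cN$. By Corollary~\ref{cor:open} and Lemma~\ref{lem:small}, it
is open and closed in $\Psi^{-1}(0)$. Let $\cC$ be the component of $\cN_a$
containing $(w^0,0)$.

We claim that $\cC$ is not compact. The argument is the usual one of
Leray-Schauder continuation (cf.\ \cite{R}). If $\cC$ were compact, it would
have a compact open neighborhood in the locally compact space $\cN_a$. There
would then be a relatively compact open set $O\subset U\times[0,c_1)$
containing $\cC$, such that $\Psi$ has no zeros on $\partial O$ and all its
zeros in $O$ belong to $\cN_a$. The Brouwer degree of $\Psi(\cdot,c)$ on the
slices of $O$ is independent of $c$. But it is $\pm1$ for $c=0$, and it is $0$
for $c$ near $c_1$, where the slice is empty. This proves the claim.

Take a sequence in $\cC$ with no convergent subsequence. By
Lemma~\ref{lem:small}, $c$ stays away from $0$ along it. By
Proposition~\ref{prop:div}, $c\to c_*$ and the terms eventually belong to
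$\cA$. Near $(w^0,0)$ the set $\cC$ is an arc with this endpoint, so
$\cC\setminus\{(w^0,0)\}$ is connected. Since $\cA$ is a union of components
of $\cN$, every point of $\cC$ with $c>0$ is Alexandrov embedded. Since $\cC$
is connected, it meets every level $c<c_*$.

Together with Corollary~\ref{cor:irred}, Propositions~\ref{prop:witten} and
\ref{prop:div}, and Lemma~\ref{lem:small}, this proves our main result.

\begin{theorem}\label{thm:main}
Let $M$ be any sphere with $n\ge3$ punctures, and let $a_1,\dots,a_n$ be
positive numbers with $a_k<\sum_{j\ne k}a_j$ for all $k$. Put
$c_*=1/\sum a_j$. For $0<c<1/(2\max a_j)$, let $\cA_c$ be the set of
congruence classes of Alexandrov embedded $n$-noids on $M$ with exponents
$ca_1,\dots,ca_n$. All these surfaces are irreducible, and the following
hold.
\begin{enumerate}
\item For small $c$, the set $\cA_c$ is a single point. As $c\to0$, these
surfaces, magnified by $1/c$, converge to a complete minimal immersion
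$M\to\R^3$ with catenoidal ends.
\item The connected component of $\bigcup_c\cA_c$ containing these surfaces
meets $\cA_c$ for every $c<c_*$, and contains a divergent sequence with
$c\to c_*$.
\item Along every divergent sequence in $\bigcup_c\cA_c$ with $c$ bounded away
from $0$, we have $c\to c_*$, and the surfaces are eventually properly
embedded. In particular, $\cA_c$ is compact for $c\ne c_*$.
\end{enumerate}
\end{theorem}

The convergence in (1) is that of $(FF^*-\id)/c$ to the surface
\eqref{eq:f0} defined by $w^0$. Taking $a_j=\theta_j$ and $c=1$ gives the
first assertion below.

\begin{corollary}\label{cor:main}
Let $M$ be any sphere with $n\ge3$ punctures.
\begin{enumerate}
\item If positive numbers $\theta_j$ satisfy \eqref{eq:poly} and
\eqref{eq:sum}, there is an irreducible Alexandrov embedded $n$-noid on $M$
with these exponents. Condition \eqref{eq:poly} is necessary, and so is
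\eqref{eq:sum} when $n=3$.
\item There is a proper conformal CMC-1 embedding $M\to H^3$ of finite total
curvature.
\end{enumerate}
\end{corollary}

\subsection{Examples}

\begin{example}[Equal exponents]
For every configuration of $n$ points we obtain surfaces with all exponents
equal to any given $\theta<1/n$. The parameter used in \cite[Section~6]{RUY}
is $\theta(1-\theta)$, which thus covers the interval $(0,(n-1)/n^2)$. For
$n=4,6,8,12,20$, the right endpoints are
\[
 \frac3{16},\quad\frac5{36},\quad\frac7{64},\quad\frac{11}{144},\quad
 \frac{19}{400}.
\]
These are the values found there for the five Platonic configurations. So
they depend only on the number of ends, and not on the symmetry.
\end{example}

\begin{example}[Jorge-Meeks cousins]
Let the $p_j$ be the $n$-th roots of unity, and let the $a_j$ be equal. The
spinors $s=z^m/(z^n-1)$, $0\le m\le n-1$, have mutually orthogonal residue
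vectors, and $s_j^\circ=(m-\frac{n-1}2)s_j/p_j$. It follows that $w^0$ is, up
to a constant and a rotation, ${}^t(z^{n-1},1)/(z^n-1)$. This is the
Jorge-Meeks $n$-oid. Hence the cousins with $0<\theta<1/n$ constructed in
\cite[Section~6]{RUY} lie on $\cC$, and all of them are Alexandrov embedded.

The formulas given there show that their monodromy tends to a diagonal one as
$\theta\to1/n$. By Corollary~\ref{cor:irred}, they have no limit in $\cN$. So
Proposition~\ref{prop:div} shows that they are properly embedded for $\theta$
near $1/n$, as the numerical experiments of \cite{RUY} suggested.
\end{example}

\section{Appendix}

Here we prove the algebraic fact used in Section~\ref{sec:long}.

\begin{lemma}
Let $0<a_k<\sum_{j\ne k}a_j$ for all $k$, where $n\ge3$. Then \eqref{eq:min}
has a solution for which \eqref{eq:form0} is negative semi-definite, and it
is unique up to $SU(2)$. For this solution, the form has nullity two, $w$ has
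no zeros on $M$, and every solution of the linearization of \eqref{eq:min} is
tangent to the $SU(2)$-orbit.
\end{lemma}

\begin{proof}
Write $s^\circ=Cs$, where $C$ is the skew-symmetric matrix with off-diagonal
entries $1/(p_j-p_k)$. Identify $t\in\R^n$ with a diagonal matrix, and put
\[
 D=\operatorname{diag}(d_j)=e^{-2t},\qquad L=e^tCe^t,\qquad
 \Gamma(t)=\log\|L\| .
\]
Adding $\tau$ to all the $t_j$ adds $2\tau$ to $\Gamma$. With $y^i=e^{-t}w^i$,
the equation $Cw=DJw$ reads
\begin{equation}\label{eq:sing}
 Ly^1=\overline{y^2},\qquad Ly^2=-\overline{y^1}.
\end{equation}
As $L$ is skew-symmetric, the nonzero solutions correspond bijectively to the
eigenvectors $y^1$ of $L^*L$ with eigenvalue $1$. The vector $y^2$ is another
such eigenvector, orthogonal to $y^1$ and of the same length. For a solution,
\eqref{eq:form0} is negative semi-definite exactly when $\Gamma(t)=0$.

\emph{Step I.}
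Let $\Gamma(t)=0$ and $Cw=DJw$. Suppose that $w$ vanishes at $z_0\in M$, and
take $\kappa$ as in Lemma~\ref{lem:null}. Then $\kappa w\in\cS^2$, and
\[
 (\kappa w)_j^\circ=\kappa(p_j)\,d_jJw_j+\kappa'(p_j)\,w_j .
\]
Since $Jw_j$ is orthogonal to $w_j$,
\[
 0\ge\langle\kappa w^1,\kappa w^1\rangle_0
 +\langle\kappa w^2,\kappa w^2\rangle_0
 =\sum_jd_j^{-1}|\kappa'(p_j)|^2|w_j|^2 .
\]
Hence $w=0$. So evaluation at $z_0$ embeds the real vector space of solutions
in $\C^2$. Therefore the top eigenspace of $L^*L$ has complex dimension two,
for every $t$. It follows that $\Gamma$ is smooth, and that for $\Gamma(t)=0$
the nonzero solutions form a single orbit of $\R_+\times SU(2)$. First order
perturbation gives
\begin{equation}\label{eq:grad}
 \frac{\partial\Gamma}{\partial t_j}=\frac{2d_j|w_j|^2}{\sum_kd_k|w_k|^2}.
\end{equation}

\emph{Step II.}
We show that $\Gamma$ is convex. Assume $\Gamma(t)=0$, let $\Theta$ be real
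and diagonal, and let $y$ be a unit vector in the top eigenspace. The function
\[
 m(\tau)=(Ly)^*e^{\tau\Theta}Le^{\tau\Theta}y
\]
is holomorphic, with $m(0)=1$ and
$\log|m(\tau)|\le\Gamma(t+(\Re\tau)\Theta)$. Since $\log|m|$ is harmonic near
$0$, the second derivative of $\Gamma$ in the direction $\Theta$ satisfies
\begin{equation}\label{eq:convex}
 \Gamma''\ge-\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}\log|m(i\sigma)|\ge0 .
\end{equation}

Put $b_j=2a_j/\sum a_k$, so that $0<b_j<1$ and $\sum b_j=2$. Since
$\Gamma(t)\ge\max_{j<k}(t_j+t_k)-\text{const}$, the function
$\Gamma(t)-\sum b_jt_j$ is proper modulo constant vectors. It has a minimum at
some $t$ with $\Gamma(t)=0$. By \eqref{eq:grad}, the solutions we seek
correspond exactly to such minima.

\emph{Step III.}
We show that at a minimum $\Gamma''>0$ unless $\Theta$ is scalar. By
convexity, this gives uniqueness. Suppose that $\Gamma''=0$. By
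\eqref{eq:convex},
\[
 |Le^{i\sigma\Theta}y|\ge|m(i\sigma)|=1+O(\sigma^3).
\]
The component of $e^{i\sigma\Theta}y$ orthogonal to the top eigenspace is thus
$O(|\sigma|^{3/2})$, so $\Theta$ preserves that space. We can therefore choose
a solution of \eqref{eq:sing} with $\Theta y^i=\vartheta_iy^i$.

Every $w_j$ is nonzero by \eqref{eq:grad}, so each diagonal entry of $\Theta$
is $\vartheta_1$ or $\vartheta_2$. Suppose that $\vartheta_1\ne\vartheta_2$.
By \eqref{eq:sing}, $e^{\tau(\vartheta_1+\vartheta_2)}$ is a double singular
value of $e^{\tau\Theta}Le^{\tau\Theta}$ for all real $\tau$. It is the largest
one at $\tau=0$, and it remains so by Step I. But $n\ge3$, so one of the two
values, say $\vartheta_1$, occurs at least twice in $\Theta$. Then the norm is
at least a positive constant times $e^{2\tau\vartheta_1}$, which is a
contradiction when $\tau(\vartheta_1-\vartheta_2)$ is large.

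\emph{Step IV.}
Let $(\dot w,\dot D)$ solve the linearization of \eqref{eq:min}. The real
linear operator $D+JC$ is symmetric and annihilates $w$, and
$(D+JC)\dot w=-\dot Dw$. Hence $\sum\dot d_j|w_j|^2=0$. By \eqref{eq:grad},
the corresponding vector $\dot t$ is tangent to $\{\Gamma=0\}$.

By Step I, the solutions of $Cw=DJw$ form a smooth vector bundle over
$\{\Gamma=0\}$, and $(\dot w,\dot t)$ is tangent to it. Differentiating
\eqref{eq:grad} with the numbers $d_j|w_j|^2$ held fixed shows that $\dot t$
lies in the kernel of the Hessian of $\Gamma$. By Step III it is scalar, and
so it is zero. Thus $\dot w$ is tangent to the orbit of $\R_+\times SU(2)$,
and the second equation of \eqref{eq:min} excludes the factor $\R_+$.
\end{proof}

\end{document}
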